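# The Longest Unbordered Factor Array in Linear Time over General Ordered Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word is *unbordered* if none of its non-empty proper prefixes is also its suffix. The *Longest Unbordered Factor Array* of a word of length $n$ records, for every position, the length of the longest unbordered factor starting there. Kociumaka, Kundu, Mohamed and Pissis computed this array for general alphabets in $O(n\log n)$ time with high probability, and the same bound is now known deterministically. We compute the whole array in deterministic $O(n)$ time, accessing the letters only through order comparisons. This is optimal. The order cannot be dropped: with equality tests alone, the problem requires $\Omega(n\log n)$ time.

## 1 Introduction

Borders and periods describe the same phenomenon: a word of length $n$ has a border of length $b$ exactly when it has period $n-b$. The failure function of the Knuth–Morris–Pratt algorithm therefore identifies the unbordered prefixes of a word in linear time. Doing so for every suffix takes quadratic time.

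The combinatorial study of unbordered factors goes back to Ehrenfeucht and Silberger [8]. They asked when the maximum length $\mu(w)$ of such a factor must equal the smallest period of $w$. After work by Duval [6] and others, Holub and Nowotka [14] proved that $\mu(w)\le 3n/7$ suffices, which is asymptotically tight.

The algorithmic question was raised by Loptev, Kucherov and Starikovskaya [20]; see [4] for the average case. Gawrychowski et al. [13] computed $\mu(w)$ in $O(n^{1.5})$ worst-case time. Kociumaka, Kundu, Mohamed and Pissis [16] computed the entire Longest Unbordered Factor Array, for general alphabets, in $O(n\log n)$ time with high probability or $O(n\log n\log^2\log n)$ time deterministically. The data structure of [17] reduces the deterministic bound to $O(n\log n)$. Recently, Mieno [22] found $\mu(w)$ and the factors attaining it in $O(n)$ time. That algorithm needs an integer alphabet and does not produce the array.

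Both [16] and [22] start from the longest successor factor array of $w$. This array reveals whether all letters are distinct, so over a general alphabet it costs $\Omega(n\log n)$ comparisons. Ellert and Fischer [9] overcame the analogous barrier for runs, where the two copies of a repeat are adjacent. The array considered here also depends on short repeats whose copies are arbitrarily far apart.

**Our Contribution.** We compute the Longest Unbordered Factor Array in deterministic $O(n)$ time over any ordered alphabet (Theorem 12). We also show that this is impossible over unordered alphabets (Proposition 13).

From [16] we take the notion of a *hook* and the recurrence that derives the array from the hooks. We compute the hooks through repeats that we call *links*. Although a position may have many links, all but $O(n)$ of the long ones can be copied from earlier positions. Short repeats at a large distance are controlled by a counting lemma, which shows that few distinct words can take part in the relevant ones.

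Several general techniques are borrowed: copying inside Lempel–Ziv phrases [7, 18], merging occurrence lists from small to large [2], skipping comparisons whose outcome is implied [12, 19], and tabulating decision trees for tiny instances [25].

**Structure of the Paper.** Section 2 fixes notation and lists the tools we use. Section 3 develops the combinatorics. Section 4 gives the algorithm, and Section 5 proves the time bound and the lower bound. Section 6 states an open question.

## 2 Background

**Definitions and Notation.** Let $w=w[1..n]$, and write $w[i..j)$ for $w[i..j-1]$. Unbordered words are non-empty by convention. We write $y^-$ for $y$ without its last letter. Logarithms are binary.

We use a word RAM with $\Theta(\log n)$-bit words. Input letters are accessed only by constant-time *comparisons*, with outcome $<$, $=$ or $>$. A comparison with an outcome other than $=$ is a *mismatch*. The algorithm also builds *integer words*, whose letters are integers linearly bounded in the length of the word. Operations on these do not count as comparisons. Standard bit operations take constant time using tables of size $o(n)$.

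A position $k$ is *$x$-covered* if some non-empty prefix of $x$ is a suffix of $w[1..k]$. For $h\le j$, an *overlap* of $(h,j)$ is a non-empty prefix of $w[j..n]$ that is a suffix of $w[1..h)$.

**Useful Properties of Unbordered Words.** The following elementary facts underlie Duval's decomposition into unbordered prefixes [6].

**Proposition 1.**

1. *If $k$ is $x$-covered, then the shortest non-empty prefix of $x$ ending at $k$ is unbordered.*
2. *If $y$ is unbordered, then the last position of an occurrence of $y$ is not $y^-$-covered. In particular, distinct occurrences of $y$ are disjoint.*
3. *If $w[q..j)$ is a concatenation of prefixes of $x$, then all positions in $[q,j)$ are $x$-covered. The converse holds if $q-1$ is not $x$-covered.*

*Proof.* In (1), a border would be a shorter such prefix. In (2), a covering prefix would be a border of $y$. The first part of (3) is immediate. For the converse, strip covering prefixes from the right; none of them can contain position $q-1$. ∎

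**Algorithmic Toolbox.** All of the following results are deterministic.

- **(T1)** For an integer word $x$ of length $m$, the following can be built in $O(m)$ time [5, 11, 16]:
  - the suffix tree, the suffix array, and a structure answering longest common extension queries in both directions in $O(1)$ time;
  - the Lempel–Ziv factorisation with its sources, in which each *phrase* is the longest prefix of the remaining suffix that also starts earlier, or else a new letter;
  - the arrays $\mathsf{LSF}_\ell$ and $\mathsf{LSF}_r$. Here $\mathsf{LSF}_\ell[i]$ is the length of the longest prefix of $x[i..m]$ that also starts after $i$. If it is positive, $\mathsf{LSF}_r[i]$ is the last starting position of that prefix.
- **(T2)** A word $Z$ can be preprocessed in $O(|Z|\log|Z|)$ time for the following query [21]. Given $x$, find the longest prefix of $x$ occurring in $Z$, and one occurrence. If this prefix has length $\ell$, the query takes $O(1+\ell+\log|Z|)$ time and has $O(1+\log|Z|)$ mismatches.
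- **(T3)** Any $r$ words of total length $m$ can be sorted, and the longest common prefixes of neighbours found, in $O(m+r\log r)$ time with $O(r\log r)$ mismatches [3, 23].
- **(T4)** For an integer word $I$ of length $m$ and $1\le t\le m/2$, a *$t$-synchronizing set* $S\subseteq[1,m-2t+1]$ of size $O(m/t)$ can be built in $O(m)$ time [15]. For $s\le m-2t+1$, membership of $s$ depends only on $I[s..s+2t)$. For $i\le m-3t+2$, the set $S\cap[i,i+t)$ is empty if and only if $I[i..i+3t-1)$ has a period at most $t/3$.
- **(T5)** A rooted tree supports leaf insertions and level ancestor queries in $O(1)$ time [1]. A set of $O(\log n)$ integers supports insertions and rank queries in $O(1)$ time [24].

**Problem Definition.**

> **Longest Unbordered Factor Array**
>
> **Input:** A word $w$ of length $n$.
>
> **Output:** The values $\mathsf{LUF}[i]=|u_i|$ for $1\le i\le n$, where $u_i$ is the longest unbordered prefix of $w[i..n]$.

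**Example 1.** For $w=\texttt{abaabcaabaabc}$, the array is $(6,7,4,3,7,7,7,6,5,4,3,2,1)$.

## 3 Combinatorial Tools

**Hooks and links.** For $\ell\ge0$, let $H_j^\ell$ be the smallest position $q\le j$ such that all positions in $[q,j)$ are $w[j..j+\ell)$-covered. The factor is cut at the end of $w$ if necessary. Thus $H_j^0=j$, and $H_j^\ell$ is non-increasing in $\ell$. The value $H_j=H_j^n$ is the hook of [16].

**Definition (Link).** A triple $(c,j,\ell)$ with $c+\ell\le j$ is a *link out of $c$ and into $j$* if

- its *word* $y=w[c..c+\ell)=w[j..j+\ell)$ is unbordered, and
- $w[c+\ell..j)$ is a possibly empty concatenation of proper prefixes of $y$.

The link has *length* $\ell$, *shift* $j-c$ and *span* $j+\ell-c\ge2\ell$.

Whether a triple is a link depends only on $\ell$ and the factor $w[c..j+\ell)$.

**Example 2.** In Example 1, the links into position $11$ are $(10,11,1)$, $(8,11,2)$ and $(4,11,3)$. The values $H_{11}^0,\dots,H_{11}^3$ are $11,10,7,1$.

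**Lemma 2.** *The links into $j$ have distinct lengths, and their shifts and spans increase with the length. Moreover, for $h=H_j^\ell$:*

1. *A link into $j$ longer than $\ell$ exists if and only if $(h,j)$ has an overlap. The shortest such link is $(h-k,j,k)$, where $k$ is the length of the shortest overlap.*
2. *If no link into $j$ has length at most $\ell$, then $h=j$. Otherwise, the longest such link $(c,j,k)$ satisfies $h=H_j^k=H_c^k=H_c^\ell$.*

*Proof.* Let $y=w[j..j+k)$ be a factor of $w$ and let $q=H_j^{k-1}$. We have $H_j^k<q$ exactly when $y$ is a suffix of $w[1..q)$. In that case $y$ is the shortest overlap of $(q,j)$, and $(q-k,j,k)$ is a link by Proposition 1. Conversely, by the same proposition, a link $(c,j,k)$ satisfies $c+k=q$ and $H_j^k\le c$.

So the lengths of the links into $j$ are exactly the values at which $k\mapsto H_j^k$ drops. This proves everything except the last two equalities in (2).

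For these, $H_j^k=H_c^k$ because both are defined by $y$ and all of $[c,j)$ is $y$-covered. Hence $H_c^\ell\le h$. On the other hand, $w[c..c+\ell)$ is a concatenation of prefixes of $w[j..j+\ell)$. Every position covered by the former word is thus covered by the latter, and $h\le H_c^\ell$. ∎

**Lemma 3.** *Let $(c,j,\ell)$ be a link with word $y$. Then $c$ and $j$ are consecutive occurrences of $y$, so no other link out of $c$ has length $\ell$. Every longer link out of $c$ or into $c$ has length greater than the span $j+\ell-c$.*

*Proof.* All positions in $[c+\ell,j+\ell-1)$ are $y^-$-covered, so no occurrence of $y$ ends there. For $\ell<k\le j+\ell-c$, the factor $w[c+\ell..c+k)$ ends with a non-empty prefix of $y$. Hence $w[c..c+k)$ is bordered and is not the word of a link. ∎

**Leading words.** Let $\pi$ be a sequence of positions. An unbordered word $y$ is *$\pi$-leading* if an occurrence of $y$ ends at some term of $\pi$ and all earlier terms are $y$-covered. Put
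$$N(L)=L^{2+2\lfloor\log L\rfloor}.$$

**Lemma 4.** *Every $\pi$-leading word $y$ has a proper prefix $z$, called its parent, such that $z$ is empty or $\pi$-leading, and an occurrence of $y$ ends at the first term of $\pi$ that is not $z$-covered. There are at most $N(L)$ $\pi$-leading words of length at most $L$.*

*Proof.* Let $f$ be the first term at which an occurrence of $y$ ends. At each earlier term, take the shortest non-empty prefix of $y$ ending there. Let $z$ be the longest of these prefixes, or $\varepsilon$ if there are none. Then $z$ is a proper prefix of $y$, and all terms before $f$ are $z$-covered. By Proposition 1, $z$ is empty or $\pi$-leading, and $f$ is not $z$-covered.

It follows that all children of $z$ are suffixes of the same word $w[1..f]$, so a child is determined by its length. If $z\ne\varepsilon$, these suffixes start at disjoint occurrences of $z$. Hence every child except the shortest has length at least $2|z|$.

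Consider the line of ancestors $\varepsilon=z_0,z_1,\dots,z_r=y$, where $|y|\le L$. It is determined by $|z_1|$, by $|y|$, and by those pairs $(|z_i|,|z_{i+1}|)$ with $i\ge1$ for which $z_{i+1}$ is not the shortest child of $z_i$. There are at most $\lfloor\log L\rfloor$ such pairs, each taking fewer than $L^2$ values. This gives at most $N(L)$ descriptions. ∎

We use two sequences. A word is *$a$-initial* if it is leading for $(a,a+1,\dots,n)$. It is *terminal* if it is leading for $(n,n-1,\dots,1)$.

Let $\eta(z)$ be the smallest $q\ge1$ such that all positions in $[q,n]$ are $z$-covered; in particular, $\eta(\varepsilon)=n+1$. Let $y_i$ be the longest terminal prefix of $w[i..n]$ that also starts after $i$, or $\varepsilon$ if there is none.

**Lemma 5.**

1. *An unbordered prefix $y$ of $w[i..n]$ equals $u_i$ if and only if $\eta(y)\le i$. The terminal words are exactly the words $u_i$, and $\eta(u_i)=H_i$.*
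2. *If $\eta(y_i)\le i$, then $\mathsf{LUF}[i]=|y_i|$. Otherwise, $\mathsf{LUF}[i]=\eta(y_i)-i$.*

*Proof.* (1) If $\eta(y)\le i$, then every longer prefix of $w[i..n]$ ends with a non-empty prefix of $y$ and is bordered. Conversely, every prefix longer than $u_i$ has a shortest non-empty border. This border is unbordered, so it is a prefix of $u_i$. Thus $\eta(u_i)\le i$. The description of terminal words follows. By Proposition 1.1, a position is $w[i..n]$-covered exactly when it is $u_i$-covered, so $\eta(u_i)=H_i$.

(2) The first case follows from (1). In the second case, $y_i$ is a proper prefix of $u_i$, so $u_i$ does not start after $i$. Let $f=i+|u_i|-1$, and let $z$ be the parent of the terminal word $u_i$. By the proof of Lemma 4, all positions after $f$ are $z$-covered, and $z$ is empty or has an occurrence ending after $f$. Hence $z$ is a prefix of $y_i$. All positions after $f$ are therefore $y_i$-covered, whereas $f$ is not, by Proposition 1.2. So $\eta(y_i)=f+1$. ∎

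## 4 Algorithm

The algorithm has two phases. The first computes the links into every position, and hence all hooks (Sections 4.1–4.3). The second derives the array (Section 4.4).

The first phase is recursive. While describing it, we let $w$ denote the current word and $m$ its length. Set
$$t=\lceil\log m\rceil^2,\qquad L=3t^2,\qquad B=L^6N(L)=2^{O((\log\log m)^2)}.$$
Fix a constant $m_0$ such that $B+2L\le\sqrt m$ for all $m\ge m_0$. Shorter words are handled by brute force. A factor or link is *short* if its length is at most $L$, and *long* otherwise.

### 4.1 Renaming Letters (Rename Function)

We cannot afford to identify all equal letters. We can, however, identify enough of them to preserve every long unbordered repeat. The *context* of a position $s$ is the factor $w[s..s+3t-1)$, provided that it fits in $w$.

**Lemma 6.** *In $O(m)$ time and with $O(m/\log m)$ mismatches, one can compute an integer word $w'$ of length $m$ and a set $S$ of $O(m/t)$ positions, called anchors, such that:*

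1. *$w'[i]=w'[j]$ implies $w[i]=w[j]$;*
2. *every anchor has a context, and every position with the same context is an anchor;*
3. *every long unbordered factor of $w$ contains the context of an anchor;*
4. *all occurrences in $w$ of a long unbordered word spell the same word in $w'$.*

*Proof.* **Sampling.** Let $Z$ be the concatenation of the *samples* $w[kt^2+1..kt^2+2t]$, over all $k\ge0$ for which they fit. Then $|Z|=O(m/t)$. Sort the letters of $Z$ to give them positive ranks, and preprocess $Z$ and its reverse by (T2).

Cut $w$ into blocks of length $t$, the last possibly shorter. For each block, find its longest prefix and its longest suffix occurring in $Z$, and give the matched positions their ranks. Give all other positions the value $0$. This takes $O(m)$ time with $O((m/t)\log m)$ mismatches.

A factor of length $t$ meets each block in a prefix or a suffix of that block. So, if the factor occurs in $Z$, all of its positions have been ranked. Using a suffix tree over the ranks, we therefore obtain in $O(m)$ time an integer word $I[1..m-t+1]$ defined as follows: $I[i]$ is the first position at which $w[i..i+t)$ occurs in $Z$, or $0$ if there is none.

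**Anchors.** Let $S$ be a $t$-synchronizing set of $I$. The context of $s$ determines $I[s..s+2t)$, which gives (2).

Suppose that a long factor $y=w[c..c+\ell)$ contains no context of an anchor, and let $J=I[c..c+\ell-t]$. By (T4), every factor of $J$ of length $3t-1$ has a period at most $t/3$. By the periodicity lemma, consecutive such factors have the same smallest period $p$. Thus $J$ has period $p\le t/3$.

Since $y$ contains a whole sample, $J$ has $t+1$ consecutive non-zero entries. By periodicity, it has no zero entry. Equal non-zero entries denote equal factors of $w$, so $y$ has period $p$ and is bordered. This proves (3).

**Segments.** For an anchor $s$, let $s^-$ and $s^+$ be the neighbouring anchors. The *left segment* of $s$ is $w[s^-..s)$, and its *right segment* is $w[s..s^++3t-1)$. If a neighbour is missing, the segment extends to that end of $w$. The segments have total length $O(m)$.

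Sort the right segments by (T3), and separately the reversed left segments. For any two neighbours in either order, join the corresponding positions of their longest common prefix by edges. Let $w'[i]$ be the index of the connected component of $i$. This takes $O(m)$ time with $O((m/t)\log m)$ mismatches, and (1) is clear.

If two right segments share a prefix, then so do all segments between them in sorted order. Corresponding positions of that prefix are therefore connected. The same holds for a common suffix of two left segments.

Now take two occurrences of a long unbordered word $y$. By (2) and (3), the anchors whose contexts lie inside them have the same non-empty set of offsets. The part of $y$ before the first such anchor is a common suffix of the two left segments. The part from any such anchor to the next is a common prefix of the two right segments. So is the part from the last such anchor to the end of $y$, because the context of any further anchor ends beyond $y$. This proves (4). ∎

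### 4.2 Finding Links (FindLinks Function)

**Main idea.** The call FindLinks$(w,\Lambda)$ returns, for each $j$, the list of links into $j$ of length at most $\Lambda$, in increasing order of length. By Lemma 2.2, each $H_j^\Lambda$ then follows in constant time from an earlier value.

Suppose that an initial part of the list of $j$ is known. An *extension step* finds the next link, as in Lemma 2:

1. If the known part is empty, set $h=j$. Otherwise set $h=H_c^\ell$, where $(c,j,\ell)$ is its last link.
2. Find the shortest overlap of $(h,j)$. If it exists and its length $k$ is within the current length bound, append $(h-k,j,k)$. Otherwise the list is complete.

Few extension steps will be needed, because most short links come from recursive calls and most long links are copied.

**Storing the lists.** All lists are kept in one growing tree. A node holds the shift and length of a link, and a list is the path from the root to a node. Appending a link and copying a list thus take $O(1)$ time.

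We can also *trim* a list in $O(1)$ time, keeping only the links whose key is below $2^k$, where the key is either the length or the span. For each key, a node stores a bit mask of the values $\lfloor\log\text{key}\rfloor$ on its path. In an auxiliary tree, its parent is its deepest ancestor with a smaller such value, or the root if there is none. To trim, count the set bits at positions at least $k$ and ascend that many levels in the auxiliary tree, using (T5).

Part 1 of an extension step now takes $O(1)$ time, provided that the list and hook of $c$ are known for the current length bound. Trim the list of $c$ by length, using the power of two in $(\ell,2\ell]$. By Lemma 3, exactly the links of length at most $\ell$ remain. If nothing is removed, then $H_c^\ell$ is the stored hook of $c$. Otherwise, a level ancestor query finds the first removed link $(c',c,\ell')$, and $H_c^\ell=c'+\ell'$ by Lemma 2.1.

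**Short links.** Let $\lambda=\min(\Lambda,L)$. For $a=1,B+1,2B+1,\dots$, call FindLinks$(W,\lambda)$ on the *window* $W=w[a-L..a+B+L)$. Its *core* is $[a,a+B)$. Both are clipped to $w$, and we index them by positions of $w$.

For $j$ in the core, the call returns an initial part of the required list. It misses exactly the links $(c,j,\ell)$ with $\ell\le\lambda$ and $c<a-L$. We mark a small set of positions that contains every $j$ with a missing link.

Call a core position $j>a$ *crossing* if its hook $H_j^\lambda$, computed in $W$, is at most $a$. Such a position has a non-empty list in $W$. Let $(c,j,\ell)$ be its last link, and let $z_j$ be the word of that link.

If $c>a$, then $c$ is also crossing, by Lemma 2.2. If in addition $|z_c|=|z_j|$, then $z_c=z_j$, and we call $j$ the *successor* of $c$. By Lemma 3, a position has at most one successor, so the crossing positions form disjoint chains.

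Mark $a$, and mark each crossing position $j$ whose chain ends before $j+L$. This takes $O(|W|)$ time and no comparisons.

**Lemma 7.** *Every core position with a missing link is marked. Each core has $O(L^2N(L))$ marked positions.*

*Proof.* Let $e(z)$ be the first position at or after $a$ that is not $z$-covered in $w$, or $m+1$ if there is none. For a crossing position $j$, Lemma 2.2 shows that all of $[a,j)$ is $z_j$-covered. So $z_j$ is $a$-initial and $j<e(z_j)$. Proposition 1.2 also gives the following fact.

> $(*)$ If a short unbordered word starts at $p\ge a$ and has $z$ as a proper prefix, then $e(z)<p+L$.

Let $j>a$ have a missing link with word $y$. The first copy of $y$ ends before $a$, so all of $[a,j)$ is $y$-covered. The covering prefixes lie within $W$, and hence $j$ is crossing. As $y$ is longer than $z_j$, fact $(*)$ gives $e(z_j)<j+L$. The whole chain of $j$ lies before $e(z_j)$, so $j$ is marked.

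For the count, fix an $a$-initial word $z$. Let $j$ be the first position of a chain with word $z$, and let $(c,j,|z|)$ be its last link in $W$. Recall that $c$ and $j$ are consecutive occurrences of $z$. There are three cases.

- If $c\le a$, then $j$ is the first occurrence of $z$ starting after $a$.
- If $c>a$ and $|z_c|<|z|$, then all of $[a,c)$ is $z^-$-covered. So $c$ is the first occurrence of $z$ ending at or after $a$, and this determines $j$.
- If $c>a$ and $|z_c|>|z|$, then $(*)$ gives $e(z)-L<c<j<e(z)$.

Thus $z$ has $O(L)$ chains, each with at most $L$ marked positions. By Lemma 4, there are at most $N(L)$ choices of $z$. ∎

We now scan $w$ from left to right. An unmarked position keeps the list from its window. A marked position completes its list by at most $L+1$ extension steps, each testing the overlap lengths $1,\dots,\lambda$ naively. This costs $O(L^3)$ time per marked position. In both cases we then record $H_j^\lambda$. If $\Lambda\le L$, the call ends here.

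**Long links.** Compute $w'$ and $S$ by Lemma 6, and compute the Lempel–Ziv factorisation of $w'$. Let $\delta_j$ be the distance from $j$ to the nearest phrase start, counting $m+1$ as a phrase start.

Scan $w$ from left to right again. If $\delta_j>0$, let $j'<j$ be the position corresponding to $j$ in the source of its phrase. By Lemma 6.1,
$$w[j-\delta_j..j+\delta_j)=w[j'-\delta_j..j'+\delta_j).$$
Hence the lists of $j$ and $j'$ agree on links of span at most $\delta_j$. Trim the list of $j'$ by span, using the largest power of two not exceeding $\delta_j+1$. If $\delta_j=0$, take the empty list instead.

Both this list and the list of short links into $j$ are initial parts of the required list. Take the longer one, complete it by extension steps, and record $H_j^\Lambda$.

Call a link into $j$ *exposed* if it is long and its span exceeds $\delta_j/2$. Every link appended during this scan is exposed. It remains to find the overlaps for these steps.

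### 4.3 Finding Shortest Overlap (FindOverlap Function)

Let $s(j)$ be the first anchor at or after $j$. If there is none, then $j$ has no long link, by Lemma 6.3.

**Lemma 8.** *Let $(c,j,\ell)$ be a long link. Then $s(c)-c=s(j)-j$. If $o$ denotes this offset, then $s(c)$ and $s(j)$ are consecutive occurrences in $w'$ of a word of length $\ell-o>0$.*

*Proof.* Let $y$ be the word of the link. By Lemma 6.3, the contexts of $s(c)$ and $s(j)$ lie inside the two copies of $y$. By Lemma 6.2, their offsets agree. Let $Y=w[s(c)..c+\ell)$. Its copies at $s(c)$ and $s(j)$ are equal in $w'$, by Lemma 6.4.

An occurrence strictly between them in $w'$ would be an occurrence of $Y$ in $w$. It would end in $[c+\ell,j+\ell-1)$, so a non-empty proper prefix $x$ of $y$ would end at the same position. If $|x|\le|Y|$, then $x$ is a border of $y$, which is impossible. Otherwise $Y$ is a suffix of $x$, and so it occurs in $y$ at an offset smaller than $o$. Since $Y$ begins with the context of an anchor, this contradicts the choice of $s(c)$. ∎

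**Candidates.** Sort the anchors by their suffixes in $w'$. Starting from singletons, merge the sets containing lexicographic neighbours, in decreasing order of the length of the neighbours' longest common prefix. Keep each set in a search tree ordered by position.

After each merge, every anchor of the smaller set records the pairs that it forms with its two neighbours by position. We call the recorded pairs $(s',s)$, with $s'<s$, *candidates*. Each anchor records $O(\log m)$ candidates, and the process takes $O(|S|\log^2m)=O(m)$ time.

For every $k$, there is a moment at which two anchors are in the same set exactly when their suffixes share $k$ letters. Any two anchors adjacent by position in such a set have been recorded. By Lemma 8, $(s(c),s(j))$ is therefore a candidate for every long link $(c,j,\ell)$.

Divide the positions into *groups*: $j$ belongs to the group $(s,k)$ if $s(j)=s$ and $\lfloor(s-j)/t\rfloor=k$. Let $g(s)$ be the distance from $s$ to the previous anchor, or to $0$ if there is none. Assign a candidate $(s',s)$ to all groups $(s,k)$ with
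$$kt<\min(g(s'),g(s)).$$
The offset in Lemma 8 is smaller than both gaps. So the candidate of each long link into $j$ is assigned to the group of $j$. Charging a candidate to the anchor that recorded it, we bound the number of assignments by
$$\sum_{s\in S}O(\log m)\Bigl(1+\frac{g(s)}t\Bigr)=O\Bigl(\frac mt\log m\Bigr).\tag{1}$$

**Implementation.** For a candidate $(s',s)$, let $d=s-s'$. Extending the match at $s'$ and $s$ in both directions gives a maximal interval with $w'[\alpha..\beta)=w'[\alpha-d..\beta-d)$. The candidate *fits* $(h,j)$ if
$$\alpha\le j,\qquad d>j-h,\qquad \beta-d\ge h.$$
A fitting candidate gives an overlap of length $h+d-j$. Conversely, in an extension step of the second scan, the shortest overlap comes from a long link, if it exists. The candidate of that link fits, by Lemma 6.4. So it suffices to find, in the group of $j$, the fitting candidate with the smallest $d$.

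Sort the candidates of each group by $d$ and cut them into chunks of $\lceil\log m\rceil$. For each chunk and each of the three inequalities, store the thresholds in a rank structure (T5). For each rank, store the bit mask of the candidates satisfying that inequality. By (1), this preparation takes $O(m)$ time.

Three rank queries and a bitwise conjunction now find the first fitting candidate of a chunk in $O(1)$ time. Successive links into $j$ have increasing shifts, so each query for $j$ resumes at the chunk where the previous one stopped.

**Analysis.** A position whose group has $r$ candidates spends $O(1+r/\log m)$ time moving through chunks. Each group has at most $t$ positions, so by (1) these costs sum to $O(m)$. FindOverlap thus takes $O(m)$ time in total, plus $O(1)$ time per query.

### 4.4 From Hooks to the Array

We return to the input word, so $m=n$. The call FindLinks$(w,n)$ gives all hooks $H_j$. We next build an integer word on which the recurrence of [16] remains valid.

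**Lemma 9.** *Given the hooks, one can compute in $O(n)$ time an integer word $w''$ of length $n$ with two properties: $w''[i]=w''[j]$ implies $w[i]=w[j]$, and all occurrences in $w$ of a terminal word spell the same word in $w''$.*

*Proof.* First list the short terminal words, starting from $z=\varepsilon$. To process $z$, find naively all short unbordered factors $w[i..\eta(z))$ having $z$ as a proper prefix. By Lemma 5.1, each is the terminal word $u_i$, with $\eta(u_i)=H_i$. Process it in turn, unless $i$ has been seen before.

By Lemma 4, every short terminal word is found. It is found only at its last occurrence, because all later positions are covered by a proper prefix of it. The listing therefore takes $O(L^3N(L))=O(\sqrt n)$ time.

Sort the letters of these words to give them ranks. For $0\le k\le\lfloor\log L\rfloor$, let $Z_k$ be the concatenation of the listed words with lengths in $[2^k,2^{k+1})$. Preprocess each non-empty $Z_k$ and its reverse by (T2). All this takes $o(n)$ time, and Lemma 4 gives $\log(1+|Z_k|)=O((k+1)^2)$.

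We now rank positions of $w$ in a pass over $k=\lfloor\log L\rfloor,\dots,0$. In round $k$, cut $w$ into blocks of length $2^k$. We maintain that the ranked positions of each block form a prefix of it; this remains true when blocks are halved. For each block, find the longest prefix of its *unranked part* that occurs in $Z_k$, and rank those positions. No position is ranked twice, so the pass takes time
$$O\Bigl(n+\sum_k\frac n{2^k}(k+1)^2\Bigr)=O(n).$$
Perform a second, independent pass with suffixes in place of prefixes.

An occurrence of a listed word with length in $[2^k,2^{k+1})$ meets each block of round $k$ in a prefix or a suffix of the block. In the former case, the part of this prefix still unranked occurs in $Z_k$, so the first pass ranks it. The second pass handles the latter case. Hence every position in every occurrence of a short terminal word gets a rank.

Finally, join positions having the same rank or the same letter in $w'$, using a star for each class. Let $w''$ name the connected components. Long terminal words are preserved by Lemma 6.4. ∎

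Compute the arrays $\mathsf{LSF}_\ell$ and $\mathsf{LSF}_r$ of $w''$. For $i=n,\dots,1$, write $\ell=\mathsf{LSF}_\ell[i]$ and, if $\ell>0$, $j=\mathsf{LSF}_r[i]$. Set
$$
\mathsf{LUF}[i]=\begin{cases}
n-i+1&\text{if }\ell=0,\\
j+\mathsf{LUF}[j]-i&\text{if }0<\ell<\mathsf{LUF}[j],\\
\mathsf{LUF}[j]&\text{if }\ell\ge\mathsf{LUF}[j]\text{ and }i\ge H_j,\\
H_j-i&\text{if }\ell\ge\mathsf{LUF}[j]\text{ and }i<H_j.
\end{cases}\tag{2}
$$

The references now come from $w''$, while the hooks come from $w$, so (2) needs a new justification. By Lemma 9, $y_i$ is the longest terminal prefix of $w[i..i+\ell)$, or $\varepsilon$ if there is none.

If $\ell=0$, then $y_i=\varepsilon$. If $\ell\ge\mathsf{LUF}[j]$, then $y_i=u_j$ and $\eta(y_i)=H_j$. In these cases, (2) is Lemma 5.2.

Suppose that $0<\ell<\mathsf{LUF}[j]$. Since $j$ is a last occurrence, $|y_j|\le\mathsf{LSF}_\ell[j]<\ell$, so $y_j$ is a prefix of $y_i$. Conversely, $y_i$ is a proper prefix of $u_j$, so $\eta(y_i)>j$. If $y_i$ is non-empty, it equals $u_p$ for some $p\ge\eta(y_i)$, and thus starts after $j$. Hence $y_i=y_j$. Lemma 5.2 now gives $i+\mathsf{LUF}[i]=\eta(y_i)=j+\mathsf{LUF}[j]$, as required.

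## 5 Analysis

Correctness was established in Section 4. For the running time, we first bound the number of extension steps in a call on a word of length $m$.

**Lemma 10.** *There are $O(m)$ exposed links.*

*Proof.* Discard the longest link into each position; this removes at most $m$ links. Let $M(c)$ be the combined length of the phrase containing $c$ and the next phrase, if there is one.

Consider a remaining exposed link $(c,j,\ell)$. A longer link into $j$ starts at some $c'<c$. Lemma 6.4, applied to both links, gives
$$w'[c'..c'+\ell)=w'[j..j+\ell)=w'[c..c+\ell).$$
A factor that also starts earlier cannot extend beyond the end of the next phrase, since that phrase could then be made longer. So $\ell\le M(c)$.

The span of the link exceeds both $\delta_j/2$ and $j-c$. As $\delta_c\le\delta_j+(j-c)$, it also exceeds $\delta_c/3$.

Order the remaining exposed links out of $c$ by length. By Lemma 3, all but the first have length greater than $\delta_c/3$, and the lengths more than double at each step. Their number is therefore
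$$O\Bigl(1+\log\frac{M(c)}{\delta_c+1}\Bigr).$$
Within one phrase, $M(c)$ has a fixed value $M$, and each value of $\delta_c+1\le M$ occurs at most twice. The phrase thus contributes $O\bigl(\sum_{k=1}^M(1+\log(M/k))\bigr)=O(M)$. These values $M$ sum to at most $2m$. ∎

**Lemma 11.** *Excluding its recursive calls, FindLinks takes $O(m)$ time on a word of length $m$. Including them, it has $O(m)$ mismatches.*

*Proof.* By Lemma 7, the marked positions cost $O((m/B)L^5N(L))=O(m/L)$ time in total. By Lemma 10, the second scan makes $O(m)$ extension steps. Together with Lemma 6 and Section 4.3, this proves the time bound.

Outside the recursive calls, only the marked positions and Lemma 6 use comparisons. They cause $O(m/\log m)$ mismatches. The windows have length at most $\sqrt m$ each, and their total length is at most
$$m+2L\lceil m/B\rceil=m\bigl(1+O(1/\log m)\bigr).$$

Let $U(m)$ be the maximum number of mismatches on words of length $m$, over all $\Lambda$, and put $v(m)=1+U(m)/m$. For $m\ge m_0$, we obtain
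$$v(m)\le\bigl(1+O(1/\log m)\bigr)\max_{m'\le\sqrt m}v(m').$$
When this is unrolled, $\log m$ at least halves at each step. The terms $1/\log m$ therefore have a bounded sum, and $v(m)=O(1)$. ∎

**Theorem 12.** *The Longest Unbordered Factor Array of a word of length $n$ over a general ordered alphabet can be computed deterministically in $O(n)$ time and space.*

*Proof.* By Section 4.4, it suffices to execute FindLinks$(w,n)$ in $O(n)$ time. We tabulate all calls on words of length at most $\sqrt{\log n}$.

For each $\Lambda\le m\le\sqrt{\log n}$, run FindLinks with bound $\Lambda$ on every word in $\{1,\dots,m\}^m$. Record the comparisons and their outcomes, omitting each comparison whose equality follows by transitivity from earlier equalities. At most $m-1$ equalities are recorded. By Lemma 11, each record therefore has length $O(m)$.

The algorithm is deterministic and accesses letters only by comparisons. Hence the outcomes recorded so far determine the next recorded comparison, or else the output. For fixed $m$ and $\Lambda$, the records thus form a decision tree of depth $O(m)$. At each leaf, store pointers to the $m$ output lists in the tree of Section 4.2.

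Each run takes time polynomial in $m$, and there are $2^{O(\sqrt{\log n}\log\log n)}$ runs. The tabulation takes $n^{o(1)}$ time.

Any word of length $m$ gives the same comparison outcomes as the word of its letter ranks. A tabulated call can therefore be answered in $O(m)$ time, by following the decision tree and copying the pointers. A bound $\Lambda>m$ is first replaced by $m$.

Windows at recursion depth one have length $2^{O((\log\log n)^2)}$. At depth two they have length $2^{O((\log\log\log n)^2)}$, which is at most $\sqrt{\log n}$ for large $n$. So only a constant number of levels is executed. Each has total length $O(n)$ and, by Lemma 11 or the tables, takes $O(n)$ time. ∎

The bound is optimal, since the output has $n$ entries. The assumption that the alphabet is ordered is also necessary.

**Proposition 13.** *A deterministic algorithm that only tests letters for equality needs $\Omega(n\log\sigma)$ tests to compute the array for words of length $n$ with at most $\sigma\le n/2$ distinct letters, once $\sigma$ exceeds an absolute constant.*

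*Proof.* Ellert, Gawrychowski and Gourdel [10, Theorem 1.1] showed the following, for $8\le\sigma'\le m$. Testing whether a word $x$ of length $m$ with at most $\sigma'$ distinct letters is square-free requires more than $m\ln\sigma'-3.6m$ equality tests.

Let $w=x\#x$, where $\#$ is a new letter, and append another $\#$ if $n$ is even. Since $w$ has period $m+1$, no unbordered factor is longer than $m+1$. For $i\le m$, the factor of length $m+1$ at $i$ is $x[i..m]\,\#\,x[1..i)$. A border of this factor cannot contain $\#$. So the factor is bordered exactly when $x$ has a square centred between $i-1$ and $i$.

Hence $x$ is square-free if and only if $\mathsf{LUF}[i]=m+1$ for all $i\le m$. Take $\sigma'=\sigma-1$. ∎

## 6 Final Remark

For unordered alphabets, we do not know whether the lower bound of Proposition 13 can be matched by an $O(n\log\sigma)$-time algorithm.
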